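# From the Vlasov–Maxwell–Boltzmann system to incompressible viscous electro-magneto-hydrodynamics: a short proof

Claude

*Autonomous unpublished manuscript*

## Preface

This paper gives a short proof of the viscous incompressible limits of the Vlasov–Maxwell–Boltzmann system established by Arsénio and Saint-Raymond [1]. The setting is theirs: the whole space, the cross-section $b\equiv1$, and renormalized solutions whose existence is assumed.

For a neutral gas, the program of Bardos, Golse and Levermore [4] was advanced by Lions and Masmoudi [13] and completed by Golse and Saint-Raymond [8, 9]; see also Levermore and Masmoudi [12]. Its hardest step is to **exclude concentrations** of the squared fluctuations. The $L^1$ mixing lemma used for that purpose does not tolerate the velocity derivative in the Lorentz force. In [1], this obstacle is overcome by first proving strong compactness in $v$, from the regularity of the gain operator. That compactness is then transferred to $x$ by an extension of the hypoelliptic theorem of [2], which rests on singular integrals and weak Hardy spaces. Later derivations, such as [11, 14], concern smooth solutions near equilibrium.

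We use none of these tools. The proof rests on three observations.

- A truncated fluctuation has size $1/\epsilon$ in $L^\infty$. The part of its source which is not in $L^2$, Lorentz force included, has size $\epsilon$ in $L^1$. These bounds are **dual**, and an elementary argument gives a uniform Sobolev estimate for the velocity averages.
- Applied to the **modulus** of the fluctuation, this estimate excludes concentrations. No compactness in $v$ is needed.
- All errors in the moment equations are bounded, pointwise in $(t,x)$, in terms of **one scalar quantity**. No truncation of large velocities is needed.

Several ideas are borrowed. The square root fluctuation, the relaxation estimate and the splitting of fluxes come from [9], and the filtering of waves from [13] and [1]. The averaging lemma combines the classical method of [7, 6] with the pairing of density and source in dual spaces, the principle of [10, 3]. For two species, we take from [1] the identity (6.3), the truncation level $\ell/\delta$ and the modulated energy containing the Poynting vector. We treat defects as in the theory of measure-valued solutions [5, 15]. No result of [1] is used without proof.

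**Scope.** The main theorem (Theorem 1, which is Theorem 4.4 of [1]) is proved at full strength in Sections 2–5. Sections 6 and 7 deduce the two companion theorems for two species from the same lemmas, **except for one clause**. In those theorems, [1] also asserts that the limiting velocity $u$ is weakly continuous in time, and we do not prove this. The argument in [1] needs a uniform bound on the product of a truncated current with $B_\epsilon$. We could not derive that bound from the available $L^1$ control of the current.

## 1. Two typical regimes

### 1.1. The collision operator

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, and write densities as $f=MG=M(1+\epsilon g)$, with $0<\epsilon\le1$. Stars and primes denote evaluation at $v_*$ and at $v',v_*'=\frac12(v+v_*\pm|v-v_*|\nu)$, where $\nu\in\mathbb S^2$. We set
$$\langle F\rangle=\int FM\,dv,\qquad \mathcal IF=\int FM_*\,dv_*d\nu,\qquad \langle\!\langle F\rangle\!\rangle=\langle\mathcal IF\rangle,$$
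$$\mathcal Q(F,H)=\mathcal I(F'H'_*-FH_*),\qquad \mathcal Lg=\mathcal I(g+g_*-g'-g'_*).$$
The norm of $L^2(Mdv)$, or of $L^2(MM_*dvdv_*d\nu)$, is $\|\cdot\|_v$. The norm $\|\cdot\|$ includes an integration in $x$. The moments of a fluctuation are $(\rho,u,\theta)=\langle(1,v,\frac{|v|^2}3-1)g\rangle$, and they carry the same accents as $g$. We also write
$$p=\rho+\theta,\qquad s=\tfrac32\theta-\rho,\qquad \Pi g=\rho+u\cdot v+\theta\tfrac{|v|^2-3}2 .$$

The following facts are classical (see [4] and [9, §2.3]).

- The measure $MM_*dvdv_*d\nu$ is invariant under the exchange of the two particles, and under the exchange of pre- and post-collisional velocities.
- $\mathcal L$ is bounded, self-adjoint and non-negative on $L^2(Mdv)$. Its kernel consists of the collision invariants $\operatorname{span}\{1,v,|v|^2\}$, and $\|g-\Pi g\|_v\le C\|\mathcal Lg\|_v$.
- $\|\mathcal Q(F,H)\|_v\le C\|F\|_v\|H\|_v$, and $\mathcal Q(k,k)=\frac12\mathcal L(k^2)$ for $k\in\ker\mathcal L$.
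- The fluxes $\phi=v\otimes v-\frac{|v|^2}3\mathrm{Id}$ and $\psi=\frac{|v|^2-5}2v$ have preimages $\tilde\phi,\tilde\psi\in(\ker\mathcal L)^\perp$ under $\mathcal L$. For some $\mu_0,\kappa_0>0$,
$$\langle\phi_{ij}\tilde\phi_{kl}\rangle=\mu_0(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}),\quad \langle\psi_i\tilde\psi_j\rangle=\tfrac52\kappa_0\delta_{ij},\quad\langle\phi_{ij}\tilde\psi_k\rangle=\langle\tilde\phi_{ij}\psi_k\rangle=0. \tag{1.1}$$

With $\mathsf h(z)=z\log z-z+1$, the entropy and its dissipations are
$$H(G)=\int\langle\mathsf h(G)\rangle dx,\quad D(F,G)=\tfrac12\int\Big\langle\!\!\Big\langle(F'G'_*-FG_*)\log\frac{F'G'_*}{FG_*}\Big\rangle\!\!\Big\rangle dx,\quad D(G)=\tfrac12D(G,G).$$

### 1.2. One species

The scaled system is
$$\begin{gathered}\epsilon\partial_tG+v\cdot\nabla_xG+\epsilon(E+v\wedge B)\cdot\nabla_vG-\epsilon E\cdot v\,G=\epsilon^{-1}\mathcal Q(G,G),\\ \epsilon\partial_tE-\operatorname{rot}B=-u,\quad\epsilon\partial_tB+\operatorname{rot}E=0,\quad\operatorname{div}E=\rho,\quad\operatorname{div}B=0.\end{gathered}\tag{1.2}$$
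A **renormalized solution** has $G\ge0$ and satisfies the following in the sense of distributions, with its initial data: Maxwell's equations, and the equation for $\beta(G)$ obtained by the chain rule, for every $\beta\in C^1$ with $|\beta'(z)|\le C(1+z)^{-1/2}$. With $Z=(E,B)$, it also satisfies
$$\epsilon^{-2}H(G(t))+\tfrac12\|Z(t)\|^2+\epsilon^{-4}\int_0^tD(G)\le\epsilon^{-2}H(G^{\rm in})+\tfrac12\|Z^{\rm in}\|^2.\tag{1.3}$$

**Theorem 1.** *Let $(G_\epsilon,E_\epsilon,B_\epsilon)$ be renormalized solutions of (1.2). Assume that their data satisfy Gauss' laws and that the right-hand side of (1.3) is at most $C^{\rm in}$.*

*Then $(\rho_\epsilon,u_\epsilon,\theta_\epsilon,B_\epsilon)$ is weakly relatively compact in $L^1_{\rm loc}(dtdx)$, and its initial value is weakly relatively compact in $L^1_{\rm loc}(dx)$. Let $(\rho,u,\theta,B)$ and $(\rho_0,u_0,\theta_0,B_0)$ be joint limit points as $\epsilon\to0$. Then $(\rho,u,\theta,B)\in C([0,\infty);\text{w-}L^2)$ is a weak solution of*
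$$\begin{gathered}\partial_tu+u\cdot\nabla u-\mu_0\Delta u+\nabla\mathsf p=\widetilde E+\rho\nabla\theta+u\wedge B,\qquad\operatorname{div}u=0,\\ \partial_ts+u\cdot\nabla s-\tfrac52\kappa_0\Delta\theta=0,\qquad\Delta(\rho+\theta)=\rho,\\ \operatorname{rot}B=u,\quad\partial_tB+\operatorname{rot}\widetilde E=0,\quad\operatorname{div}\widetilde E=\rho,\quad\operatorname{div}B=0,\end{gathered}\tag{1.4}$$
*where $\widetilde E=-\partial_tA+\nabla(\rho+\theta)$ and $A=\operatorname{rot}(-\Delta)^{-1}B$. Its initial data are*
$$(\rho,\theta)^{\rm in}=\frac{(\Delta,\,1-\Delta)}{3-5\Delta}(3\theta_0-2\rho_0),\qquad(u,B)^{\rm in}=\frac{(\operatorname{rot},\,1)}{1-\Delta}(\operatorname{rot}u_0+B_0),\tag{1.5}$$
*and it satisfies*
$$\tfrac12\big(\|\rho\|^2+\|u\|^2+\tfrac32\|\theta\|^2+\|\nabla(\rho+\theta)\|^2+\|B\|^2\big)(t)+\int_0^t\big(\mu_0\|\nabla u\|^2+\tfrac52\kappa_0\|\nabla\theta\|^2\big)\le C^{\rm in}.\tag{1.6}$$

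### 1.3. Two species

This subsection is needed only for Sections 6 and 7. The system is
$$\begin{gathered}\epsilon\partial_tG^\pm+v\cdot\nabla_xG^\pm\pm\delta(\epsilon E+v\wedge B)\cdot\nabla_vG^\pm\mp\delta\epsilon E\cdot v\,G^\pm=\tfrac1\epsilon\mathcal Q(G^\pm,G^\pm)+\tfrac{\delta^2}\epsilon\mathcal Q(G^\pm,G^\mp),\\ \partial_tE-\operatorname{rot}B=-j,\quad\partial_tB+\operatorname{rot}E=0,\quad\operatorname{div}E=\delta n,\quad\operatorname{div}B=0.\end{gathered}\tag{1.7}$$
Here $n=\rho^+-\rho^-$, while $j$ and $w$ are the velocity and temperature moments of $h=\frac\delta\epsilon(g^+-g^--n)$. The letters $\rho,u,\theta$ now denote half-sums over the species. Either $\delta=1$, or $\delta\to0$ and $\epsilon/\delta\to0$. We put $\delta_0=\lim\delta$.

Let $\mathcal V,\mathcal T$ be the linear maps on symmetric $6\times6$ matrices defined by $\mathcal V(Z\otimes Z)=E\wedge B$ and $\mathcal T(Z\otimes Z)=E\otimes E+B\otimes B$. As in [1, §§4.1.4, 4.3], a renormalized solution comes with non-negative symmetric matrix measures $\mathfrak m,\mathfrak a$ for which two further properties hold. First, modulo gradients and with no initial defect,
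$$\partial_t\big(2u+\mathcal V(Z\otimes Z+\mathfrak a)\big)+\operatorname{div}\big(\tfrac1\epsilon\langle\phi(g^++g^-)\rangle+\mathfrak m-\mathcal T(Z\otimes Z+\mathfrak a)\big)=0.\tag{1.8}$$
Second, (1.3) holds with entropy $H(G^+)+H(G^-)$, with dissipation $D(G^+)+D(G^-)+\delta^2D(G^+,G^-)$, and with $\frac12\int(\operatorname{Tr}\mathfrak m+\operatorname{Tr}\mathfrak a)$ added on the left.

The coefficients of the limiting system are $\mu=\frac{\mu_0}{1+\delta_0}$, $\kappa=\frac{\kappa_0}{1+\delta_0}$ and $\sigma=\frac1{2\pi}$. Put $J=j-nu$, $X=E+u\wedge B-\frac12\nabla n$, and
$$\mathcal E=\tfrac14\|n\|^2+\|u\|^2+\tfrac52\|\theta\|^2+\tfrac12\|Z\|^2,\qquad\mathcal D=2\mu\|\nabla u\|^2+5\kappa\|\nabla\theta\|^2+\tfrac1\sigma\|J\|^2.$$

**Test fields** are functions $(\bar u,\bar\theta,\bar n,\bar j,\bar E,\bar B)\in C_c^\infty([0,\infty)\times\mathbb R^3)$ with $\operatorname{div}\bar u=\operatorname{div}\bar B=0$, $\operatorname{div}\bar E=\bar n$ and $\sup|\bar u|<1$. If $\delta_0=0$, we also require $\bar n=\operatorname{div}\bar j=0$. With $P$ the Leray projector, their accelerations are
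$$\begin{gathered}\mathbf A_1=-2\big(\partial_t\bar u+P(\bar u\cdot\nabla\bar u)-\mu\Delta\bar u\big)+P(\bar n\bar E+\bar j\wedge\bar B),\qquad\mathbf A_2=-2(\partial_t\bar\theta+\bar u\cdot\nabla\bar\theta-\kappa\Delta\bar\theta),\\ \mathbf A_3=\bar X-\bar J/\sigma,\qquad\mathbf A_4=-(\partial_t\bar E-\operatorname{rot}\bar B+\bar j),\qquad\mathbf A_5=-(\partial_t\bar B+\operatorname{rot}\bar E).\end{gathered}$$
Write $(\mathsf u,\vartheta,\mathsf n,\mathsf e,\mathsf b)=(u-\bar u,\theta-\bar\theta,n-\bar n,E-\bar E,B-\bar B)$ and $\mathsf z=(\mathsf e,\mathsf b)$. We set
$$\mathcal E_{\rm mod}=\tfrac14\|\mathsf n\|^2+\|\mathsf u\|^2+\tfrac52\|\vartheta\|^2+\tfrac12\|\mathsf z\|^2-\int(\mathsf e\wedge\mathsf b)\cdot\bar u,$$
$$\mathcal D_{\rm mod}=2\mu\|\nabla\mathsf u\|^2+5\kappa\|\nabla\vartheta\|^2+\tfrac1\sigma\|J-\bar J\|^2,$$
$$\mathcal A=\int\mathbf A_1\cdot\mathsf u+\tfrac52\mathbf A_2\vartheta+\mathbf A_3\cdot(J-\bar J)+\mathbf A_4\cdot(\mathsf e+\bar u\wedge\mathsf b-\tfrac12\nabla\mathsf n)+\mathbf A_5\cdot(\mathsf b+\mathsf e\wedge\bar u),$$
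$$\lambda=C\Big(\frac{\|\bar u\|_{W^{1,\infty}}+\|\partial_t\bar u\|_\infty+\|\bar J\|_\infty+\delta_0\|\bar\theta\|_{W^{1,\infty}}}{1-\|\bar u\|_\infty}+\|\bar\theta\|_{W^{1,\infty}}+\|\bar\theta\|^2_{W^{1,\infty}}+\delta_0\|\bar X\|_\infty\Big),$$
where the norms are in $x$ and $C$ is a large universal constant.

**Theorem 2** (compare [1, Theorems 4.5, 4.6]). *Consider renormalized solutions of (1.7) whose data satisfy Gauss' laws and are well prepared. That is, $g_\epsilon^{\pm\rm in}$ converges weakly in $L^1_{\rm loc}$ to $\rho^{\pm\rm in}+u^{\rm in}\cdot v+\theta^{\rm in}\frac{|v|^2-3}2\in L^2$, where $\operatorname{div}u^{\rm in}=0$, $\rho^{\rm in}+\theta^{\rm in}=0$, and $n^{\rm in}=0$ if $\delta_0=0$. Moreover $Z^{\rm in}_\epsilon\to Z^{\rm in}$ in $L^2$, and the right-hand side of the entropy inequality tends to $\mathcal E(0)$.*

*Then every sequence $\epsilon\to0$ has a subsequence with the following properties.*

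1. *$(\rho_\epsilon,u_\epsilon,\theta_\epsilon,n_\epsilon,E_\epsilon,B_\epsilon)$ converges weakly in $L^1_{\rm loc}$. If $\delta_0=0$, so does $(j_\epsilon,w_\epsilon)$. If $\delta_0=1$, there are $r_\epsilon(t,x)\to1$ a.e. such that $r_\epsilon h_\epsilon\rightharpoonup h$ in $L^1_{\rm loc}(dtdx;L^1((1+|v|)Mdv))$, and $j,w$ denote the moments of $h$.*
2. *The limit satisfies Faraday's equation and*
$$\operatorname{div}u=\operatorname{div}B=0,\quad\operatorname{div}E=n,\quad\rho+\theta=0,\quad w=n\theta,\quad J=\sigma(X-\nabla\bar{\mathsf p}).$$
*If $\delta_0=1$, then $\bar{\mathsf p}=0$. If $\delta_0=0$, then $n=\operatorname{div}j=0$ and Ampère's equation holds.*
3. *$\theta,n,E,B$ are weakly continuous in time with values in $L^2$. For a.e. $t$ one has $\mathcal E(t)+\int_0^t\mathcal D\le\mathcal E(0)$ and, for all test fields,*
$$\mathcal E_{\rm mod}(t)+\int_0^t\mathcal D_{\rm mod}\,e^{\int_\tau^t\lambda}d\tau\le\mathcal E_{\rm mod}(0)e^{\int_0^t\lambda}+\int_0^t\mathcal A\,e^{\int_\tau^t\lambda}d\tau.\tag{1.9}$$

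Inequality (1.9) is the stability inequality of [1], with $\mathcal D_{\rm mod}$ in place of $\frac12\mathcal D_{\rm mod}$. It forces the limit to agree with any smooth, sufficiently decaying solution with the same data and $|u|<1$, since such a solution has zero acceleration.

### 1.4. Outline of proofs

Section 2 contains the pointwise estimates, and Section 3 turns them into moment equations. Section 4 shows that the errors vanish for one species, and Section 5 passes to the limit. For two species, Section 6 derives the constraints and Section 7 absorbs the errors into the entropy defect.

We omit the index $\epsilon$ in Sections 2–4. The notation $O(Y)$ means a bound by $CY$ pointwise in $(t,x)$, while $o(1)$ means convergence to $0$ in $L^1_{\rm loc}([0,\infty)\times\mathbb R^3)$. Subsequences are extracted without comment.

## 2. Weak compactness and relaxation estimates

This section uses only the entropy inequality.

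### 2.1. Controls from the entropy

Define
$$\hat g=\tfrac2\epsilon(\sqrt G-1),\qquad\check g=\tfrac1\epsilon\operatorname{sgn}(G-1)\sqrt{2\mathsf h(G)},\qquad q=\tfrac2{\epsilon^2}\big(\sqrt{G'G'_*}-\sqrt{GG_*}\big),$$
$$a=\|\hat g\|_v,\qquad d=\|q\|_v,\qquad\omega(v)=e^{|v|^2/16}.$$
Then $g=\hat g+\frac\epsilon4\hat g^2$. Since $(\sqrt z-1)^2\le\mathsf h(z)$, we have $\hat g=\alpha(G)\check g$, with $\alpha$ continuous, $0<\alpha\le\sqrt2$ and $\alpha(1)=1$. Since $4(\sqrt z-\sqrt y)^2\le(z-y)\log(z/y)$, the entropy inequality gives
$$\tfrac12\|\check g(t)\|^2+\tfrac12\|Z(t)\|^2+\tfrac14\int_0^t\|q\|^2\le C^{\rm in}.\tag{2.1}$$
Hence $a$ is bounded in $L^\infty_tL^2_x$ and $d$ in $L^2_{t,x}$. Young's inequality $zy\le\mathsf h(z)+e^y$ gives
$$(1+|v|^2)G\le C(\mathsf h(G)+\omega).\tag{2.2}$$

For $|v|>\epsilon^{-1/4}$, use (2.2) and $\epsilon^2\hat g^2\le4(G+1)$. For smaller $v$, bound $|v|^2$ by $\epsilon^{-1/2}$. This yields
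$$\langle(1+|v|^2)|g-\hat g|\rangle\le C\epsilon^{1/2}(1+\|\check g\|_v^2).\tag{2.3}$$
Thus the moments of $g$ differ by $o(1)$ from those of $\hat g$, which are bounded in $L^\infty_tL^2_x$. They are therefore weakly relatively compact in $L^1_{\rm loc}$. As $G\to1$ locally in measure, $g$, $\hat g$ and $\check g$ have the same weak limits. All this applies to the initial data as well.

### 2.2. Relaxation

Write $k=\Pi\hat g$ and $k^\perp=\hat g-k$. Expanding $q$ in terms of $\hat g$ gives
$$\epsilon^{-1}\mathcal L\hat g=\tfrac12\mathcal Q(\hat g,\hat g)-\mathcal Iq,\tag{2.4}$$
so that
$$\|k^\perp\|_v\le\min\big(a,\,C\epsilon(a^2+d)\big).\tag{2.5}$$

### 2.3. Truncated fluctuations

Fix $T\in C^1(\mathbb R)$ with $T(z)=z$ on $[-1,1]$, $0\le T'\le1$, and $T'=0$ outside $[-2,2]$. For a level $1\le L\le1/\epsilon$, put
$$\tilde g=L\,T(g/L),\qquad\gamma=T'(g/L),\qquad c_L=a^2\min(1,a/L)+\epsilon ad+\epsilon d^{3/2}.$$
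The quantity $c_L$ is bounded in $L^1_{\rm loc}$. **Theorem 1 only uses $L=1/\epsilon$**, and we write $c=c_{1/\epsilon}$.

**Lemma 2.1.** *One has*
$$|\tilde g-\hat g|\le C|\hat g|\min(1,|\hat g|/L),\qquad|\gamma G-1|+|\gamma\sqrt G-1|\le C\min(1,|\hat g|/L),\tag{2.6}$$
$$a\|k^\perp\|_v+\langle\hat g^2\min(1,|\hat g|/L)\rangle+L^2\langle\omega\mathbf 1_{|g|>L}\rangle\le Cc_L,\tag{2.7}$$
$$\langle\omega\,|\tilde g-\hat g-\tfrac\epsilon4k^2|\rangle\le Cc_L/L.\tag{2.8}$$
*In particular, $|\tilde g|\le C|\hat g|$ and $\|\tilde g-\hat g\|_v^2\le Cc_L$.*

*Proof.* As $\epsilon L\le1$, the bound $|\hat g|\le L/2$ implies $|g|\le L$. Also $G\le3$ wherever $\gamma\ne0$. This gives the second part of (2.6).

Write $\tilde g-\hat g=F(\hat g)$, where $F(z)=LT\big((z+\epsilon z^2/4)/L\big)-z$ for $z\in\mathbb R$. Then $F(z)=\epsilon z^2/4$ for $|z|\le L/2$. Moreover $F'$ is bounded, because $(1+\epsilon z/2)^2\le3$ wherever $T'\ne0$. Hence $|F'(z)|\le C\min(1,|z|/L)$, which gives the first part of (2.6).

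By (2.5), $\|k^\perp\|_v\le Ca\min(1,a/L)+C\epsilon d$. Therefore
$$a\|k^\perp\|_v+L^{1/2}\|k^\perp\|_v^{3/2}\le Cc_L.$$
Consider
$$\Xi=k^2\min(1,|k|/L)+|k||k^\perp|+L^{1/2}|k^\perp|^{3/2}.$$
Since $|k|\le Ca(1+|v|^2)$ and $\omega\in L^4(Mdv)$, Hölder's inequality gives $\langle\omega\Xi\rangle\le Cc_L$. Three pointwise bounds now finish the proof.

- $\hat g^2\min(1,|\hat g|/L)\le8(\Xi+|k^\perp|^2)$, and $\|k^\perp\|_v^2\le a\|k^\perp\|_v$.
- If $|g|>L$, then $|k|$ or $|k^\perp|$ exceeds $L/4$, so $\Xi\ge L^2/64$.
- By the bound on $F'$,
$$|F(k+k^\perp)-\tfrac\epsilon4k^2|\le C|k^\perp|\Big(\frac{|k|}L+\frac{|k^\perp|^{1/2}}{L^{1/2}}\Big)+C\frac{k^2}L\mathbf 1_{|k|>L/2}\le C\frac\Xi L.\qquad\square$$

## 3. Approximate macroscopic equations

We now bound all errors in the moment equations in terms of $c_L$.

### 3.1. The renormalized equation

The function $\tilde g$ is an admissible renormalization of $G$. Since $G'G'_*-GG_*=\epsilon^2q\sqrt{GG_*}+\frac{\epsilon^4}4q^2$, it solves
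$$(\epsilon\partial_t+v\cdot\nabla_x)\tilde g+\epsilon(E+v\wedge B)\cdot\nabla_v\tilde g=E\cdot v\,\gamma G+S+N,\tag{3.1}$$
where
$$S=\gamma\sqrt G\,\mathcal Iq+\tfrac\epsilon2\gamma\sqrt G\,\mathcal I(q\hat g_*),\qquad N=\tfrac{\epsilon^2}4\gamma\,\mathcal I(q^2)\ge0.\tag{3.2}$$
The two terms of $S$ have norms $O(d)$ and $O(\epsilon ad)$ in $L^2(Mdv)$.

The next lemma replaces the usual truncation of large velocities. As in the DiPerna–Lions theory, it uses the equation to bound a term which has a sign.

**Lemma 3.1.** *For every polynomial $\varphi(v)$, equation (3.1) may be integrated against $\varphi M\,dv$, and $\langle|\varphi|N\rangle$ is of order $\epsilon^{3/2}$ in $L^1_{\rm loc}$.*

*Proof.* Test (3.1) against $\chi(t,x)\varphi^4\chi_1(v/R)M$, where $\chi,\chi_1\ge0$ are cutoffs, and let $R\to\infty$. The initial term is bounded. All other integrands, except the one containing $N$, are dominated by a polynomial times
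$$M\big(|\hat g|(1+|Z|)+|E|+|S|\big).$$
By Fatou's lemma, $\langle\varphi^4N\rangle$ is bounded in $L^1_{\rm loc}$. Since $\langle N\rangle\le\epsilon^2d^2$, the inequality $\langle|\varphi|N\rangle\le\langle N\rangle^{3/4}\langle\varphi^4N\rangle^{1/4}$ and Hölder's inequality in $(t,x)$ give the estimate. Dominated convergence then justifies the integration. $\square$

### 3.2. Conservation defects, fluxes and acceleration terms

**Proposition 3.2.** *For every polynomial $\varphi$,*
$$\langle\varphi S\rangle=\langle\!\langle\varphi q\rangle\!\rangle+O\big(d\sqrt{a/L}+\epsilon ad\big),\qquad\langle v\varphi(\gamma G-\epsilon\tilde g)\rangle=\langle v\varphi\rangle+O\big(\sqrt{c_L}/L\big).\tag{3.3}$$
*If $\varphi$ is a collision invariant, then*
$$\langle\varphi S\rangle=O\big(d\sqrt{c_L}/L+\langle|\varphi|N\rangle\big).\tag{3.4}$$
*If $\zeta$ is a component of $\phi$ or $\psi$, then*
$$\tfrac1\epsilon\langle\zeta\tilde g\rangle=\tfrac12\langle\zeta k^2\rangle-\langle\!\langle\tilde\zeta q\rangle\!\rangle+O\big(c_L/(\epsilon L)\big).\tag{3.5}$$

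*Proof.* By (2.6), $\|\varphi(\gamma\sqrt G-1)\|_v^2\le Ca/L$. This gives the first formula of (3.3). The function $\gamma G-\epsilon\tilde g-1$ is bounded and vanishes where $|g|\le L$. The second formula therefore follows from the Cauchy–Schwarz inequality and (2.7).

For (3.4), let $\Sigma$ be the set of $(v,v_*,\nu)$ where $|g|,|g_*|,|g'|,|g'_*|$ are all at most $L$. This set is invariant under the collision symmetries. On it, $\gamma=1$ and the four values of $G$ are at most $2$. So $\Sigma$ contributes nothing to
$$\langle\varphi(S+N)\rangle=\epsilon^{-2}\langle\!\langle\varphi\gamma(G'G'_*-GG_*)\rangle\!\rangle.$$
Its complement contributes at most $Cd\langle\!\langle\mathbf 1_{\Sigma^c}\varphi^2G_*\rangle\!\rangle^{1/2}+\langle|\varphi|N\rangle$. Now
$$G_*\le2+C\epsilon^2\hat g_*^2\mathbf 1_{|g_*|>L},\qquad\varphi^2\le C\omega\omega_*=C\omega'\omega'_*.$$
By the symmetries and (2.7),
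$$\langle\!\langle\mathbf 1_{\Sigma^c}\varphi^2G_*\rangle\!\rangle\le C\langle\omega\mathbf 1_{|g|>L}\rangle+C\epsilon^2\langle\hat g^2\mathbf 1_{|\hat g|>L/2}\rangle\le Cc_L/L^2.$$

For (3.5), estimate (2.8) gives $\frac1\epsilon\langle\zeta(\tilde g-\hat g)\rangle=\frac14\langle\zeta k^2\rangle+O(c_L/(\epsilon L))$. By (2.4),
$$\tfrac1\epsilon\langle\zeta\hat g\rangle=\tfrac12\langle\tilde\zeta\mathcal Q(\hat g,\hat g)\rangle-\langle\!\langle\tilde\zeta q\rangle\!\rangle.$$
Finally, $\mathcal Q(\hat g,\hat g)$ differs from $\mathcal Q(k,k)=\frac12\mathcal L(k^2)$ by at most $Ca\|k^\perp\|_v\le Cc_L$ in $L^2(Mdv)$. $\square$

After an integration by parts in $v$, the force terms of (3.1) contribute
$$\epsilon\langle\tilde g(E+v\wedge B)\cdot\nabla_v\varphi\rangle+E\cdot\langle v\varphi(\gamma G-\epsilon\tilde g)\rangle$$
to the right-hand side of the equation for $\langle\varphi\tilde g\rangle$. Gaussian integration gives $\frac12\langle\phi k^2\rangle=\hat u\otimes\hat u-\frac13|\hat u|^2\mathrm{Id}$ and $\frac12\langle\psi k^2\rangle=\frac52\hat u\hat\theta$.

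Take $L=1/\epsilon$ and $\varphi=1,\ v,\ \frac{|v|^2-5}2$, and divide by $\epsilon$. We obtain the **approximate conservation laws**
$$\begin{aligned}&\partial_t\tilde\rho+\tfrac1\epsilon\operatorname{div}\tilde u=\mathcal R_1,\\ &\partial_t\tilde u+\operatorname{div}\big(\hat u\otimes\hat u-\tfrac13|\hat u|^2\mathrm{Id}-\langle\!\langle\tilde\phi q\rangle\!\rangle\big)+\tfrac1\epsilon(\nabla\tilde p-E)=\tilde\rho E+\tilde u\wedge B+\mathcal R_2,\\ &\partial_t\tilde s+\operatorname{div}\big(\tfrac52\hat u\hat\theta-\langle\!\langle\tilde\psi q\rangle\!\rangle\big)=\tilde u\cdot E+\mathcal R_3,\end{aligned}\tag{3.6}$$
where each remainder has the form
$$\mathcal R_i=\operatorname{div}O(c)+O\big((d+|E|)\sqrt c\big)+o(1).\tag{3.7}$$

## 4. Strong compactness and velocity averaging

It remains to prove that $c\to0$ and that the moments do not oscillate in $x$. One lemma gives both.

### 4.1. An averaging lemma

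**Lemma 4.1.** *Let $W(t,x,v)$ be compactly supported in $(t,x)\in\mathbb R\times\mathbb R^3$ and solve*
$$(\epsilon\partial_t+v\cdot\nabla_x)W=S_0+S_1+\operatorname{div}_vS_2.$$
*Put $m=\int W\,dv$, and assume that*
$$\|(1+|v|^2)(|W|+|S_0|)\|_{L^2}\le K,\qquad\|m\|_{L^\infty}\le KL,\qquad\|S_1\|_{L^1}+\|S_2\|_{L^1}\le K/L.$$
*Then $\|m\|_{L^2_tH^{1/7}_x}\le CK$, with $C$ independent of $\epsilon$ and $L$.*

*Proof.* Let $P_i$, $i\ge0$, be self-adjoint Littlewood–Paley multipliers in $x$, localized at $|\xi|\sim2^i$. For $\lambda\ge1$, set
$$\Theta=P_i^2m,\qquad\Psi(t,x,v)=\int_0^\infty e^{-\lambda r}\Theta(t+\epsilon r,x+rv)\,dr.$$
Then $\lambda\Psi-(\epsilon\partial_t+v\cdot\nabla_x)\Psi=\Theta$. Since $|\Theta|+2^{-i}|\nabla_x\Theta|\le CKL$, we have
$$|\Psi|\le CKL/\lambda,\qquad|\nabla_v\Psi|\le CKL\,2^i/\lambda^2.$$
Let $(\tau,\xi)$ be the Fourier variables of $(t,x)$. Integrating first in the directions orthogonal to $\xi$, we find
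$$\int\frac{(1+|v|^2)^{-2}\,dv}{\lambda^2+(\epsilon\tau+v\cdot\xi)^2}\le\frac C{\lambda|\xi|}.$$
By Plancherel's theorem, $\|(1+|v|^2)^{-1}\Psi\|_{L^2}\le C(\lambda2^i)^{-1/2}\|P_im\|_{L^2}$.

The function $\Psi$ is locally Lipschitz. After a cutoff in $v$ and a mollification, it can serve as a test function. Thus
$$\begin{aligned}\|P_im\|_{L^2}^2=\int W\Theta&=\int(\lambda W+S_0+S_1)\Psi-S_2\cdot\nabla_v\Psi\\ &\le CK(\lambda2^{-i})^{1/2}\|P_im\|_{L^2}+CK^2(\lambda^{-1}+2^i\lambda^{-2}).\end{aligned}$$
The choice $\lambda=2^{2i/3}$ gives $\|P_im\|_{L^2}\le CK2^{-i/6}$. Low frequencies are controlled by $\|m\|_{L^2}\le CK$. $\square$

Let $m^\eta$ denote the convolution of $m$ in $x$ with an even, compactly supported mollifier at scale $\eta$.

**Corollary 4.2.** *Let $\varphi$ be a polynomial, and let $\Lambda(z)=z$ or $\Lambda(z)=\sqrt{1+z^2}$. Then $m=\langle\varphi\Lambda(\tilde g)\rangle$ is bounded in $L^2_{\rm loc}((0,\infty);H^{1/7}_{\rm loc})$. For every compact set $\mathcal K\subset[0,\infty)\times\mathbb R^3$,*
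$$\lim_{\eta\to0}\sup_\epsilon\|m-m^\eta\|_{L^2(\mathcal K)}=0,\tag{4.1}$$
*and $m^2$ is equi-integrable on $\mathcal K$.*

*Proof.* The function $\Lambda(\tilde g)$ is again an admissible renormalization. It solves (3.1) with the right-hand side multiplied by $\Lambda'(\tilde g)\in[-1,1]$. Apply Lemma 4.1 to $W=\chi\varphi M\Lambda(\tilde g)$, where $\chi\in C_c^\infty((0,\infty)\times\mathbb R^3)$. We have $|\Lambda(\tilde g)|\le\min(3L,1+C|\hat g|)$, and the sources split as follows.

- The derivatives of $\chi$, the term $E\cdot v\gamma G$ and the first term of $S$ are bounded in the weighted $L^2$ space. They form $S_0$.
- The second term of $S$ and the term $N$ are of order $\epsilon\le1/L$ in $L^1$. They go into $S_1$.
- With $\mathsf F=\epsilon(E+v\wedge B)$, the force term equals $\operatorname{div}_v(\mathsf FW)-\chi\Lambda(\tilde g)\,\mathsf F\cdot\nabla_v(\varphi M)$. Both $\mathsf FW$ and the last term are of order $\epsilon$ in $L^1$.

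This proves the Sobolev bound. As $m$ is also bounded in $L^\infty_tL^2_{\rm loc}$, small times contribute little, and (4.1) follows. For fixed $\eta$, the functions $m^\eta$ are uniformly bounded on $\mathcal K$. Together with (4.1), this gives the equi-integrability. $\square$

### 4.2. Absence of concentrations

**Proposition 4.3.** *For one species, $c\to0$ in $L^1_{\rm loc}$.*

*Proof.* Take $L=1/\epsilon$ and $m=\langle\sqrt{1+\tilde g^2}\rangle$. Fix a compact set $\mathcal K$ and numbers $\eta>0$, $R\ge3$. The set $\mathcal B=\{(t,x)\in\mathcal K:\epsilon a>\eta\}$ has measure at most $C\epsilon^2/\eta^2$.

Where $G\le R$, we have
$$\epsilon^2\hat g^2\le4|G-1|\le4R\min(1,|G-1|)\le4R\epsilon|\tilde g|.$$
Where $G>R$, we have $\epsilon^2\hat g^2\le4G\le4\mathsf h(G)/(\log R-1)$. Therefore
$$\int_{\mathcal B}a^2\le\frac C{\log R-1}+\frac{4R}\epsilon\int_{\mathcal B}m\le\frac C{\log R-1}+\frac{CR}\eta\|m\|_{L^2(\mathcal B)}.$$
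The last norm tends to $0$ by Corollary 4.2. Letting $R\to\infty$ afterwards shows that $\int_{\mathcal B}a^2\to0$. Since $c\le\eta a^2+a^2\mathbf 1_{\mathcal B}+o(1)$ and $\eta$ is arbitrary, the proof is complete. $\square$

## 5. The moment method: proof of Theorem 1

From now on, $g,q,E,B$ and the moments of $g$ denote weak limits when they carry no index. The quantities $\hat g,\tilde g,\check g,k,a,d,c$ still depend on $\epsilon$.

Take $L=1/\epsilon$. The compactness statements were proved in Section 2.1. By (2.6), $\tilde g$ has the same weak limit as $\hat g$, initially as well as for positive times. By Proposition 4.3, the remainders (3.7) vanish, and $\tilde g-\hat g\to0$ in $L^2_{\rm loc}(dtdx;L^2(Mdv))$.

### 5.1. Constraint equations and energy inequality

By (2.5), $g=\Pi g$. Maxwell's equations give
$$\operatorname{rot}B=u,\qquad\operatorname{div}E=\rho,\qquad\operatorname{div}B=0.$$
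Pass to the limit in (3.1) against polynomials, which are dense in $L^2(Mdv)$. By Lemma 3.1 and (3.3),
$$\mathcal Iq=v\cdot\nabla_xg-E\cdot v=(\nabla p-E)\cdot v+\tfrac{|v|^2}3\operatorname{div}u+\phi:\nabla u+\psi\cdot\nabla\theta.$$
The limit $q$ inherits the collision symmetries, so $\mathcal Iq$ is orthogonal to $\ker\mathcal L$. Hence, by (1.1),
$$\operatorname{div}u=0,\quad E=\nabla p,\quad\langle\!\langle\tilde\phi q\rangle\!\rangle=\mu_0(\nabla u+\nabla u^{\mathsf T}),\quad\langle\!\langle\tilde\psi q\rangle\!\rangle=\tfrac52\kappa_0\nabla\theta.\tag{5.1}$$

Following [4], put $y=\tilde\phi:\nabla u+\tilde\psi\cdot\nabla\theta$ and $\mathsf Y=y+y_*-y'-y'_*$. By the symmetries,
$$\langle\!\langle q\mathsf Y\rangle\!\rangle=\|\mathsf Y\|_v^2=4\langle y\mathcal Ly\rangle=2\mu_0|\nabla u+\nabla u^{\mathsf T}|^2+10\kappa_0|\nabla\theta|^2.$$
So $\|\mathsf Y\|_v\le\|q\|_v$. Integrating in $x$ and using $\operatorname{div}u=0$, we get
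$$\mu_0\|\nabla u\|^2+\tfrac52\kappa_0\|\nabla\theta\|^2\le\tfrac14\|q\|^2.\tag{5.2}$$
Now (1.6) follows from (2.1) by weak lower semicontinuity.

### 5.2. Acoustic and electromagnetic waves

**Proposition 5.1.** *In the sense of distributions, and modulo gradients for the first expression,*
$$\operatorname{div}(\tilde u\otimes\tilde u)-\tilde\rho E_\epsilon-\tilde u\wedge B_\epsilon\qquad\text{and}\qquad\tfrac52\operatorname{div}(\tilde u\tilde\theta)-\tilde u\cdot E_\epsilon$$
*converge to the same expressions evaluated at the limit.*

*Proof.* Each product contains a factor satisfying (4.1). We may therefore mollify every factor in $x$, with an error which is small uniformly in $\epsilon$. For the electromagnetic field, move the mollifier by duality, as in
$$\int\chi\tilde\rho\,(E_\epsilon-E_\epsilon^\eta)=\int\big(\chi\tilde\rho-(\chi\tilde\rho)^\eta\big)E_\epsilon.$$

Fix $\eta$, and drop accents and indices. The fields are now locally bounded, with all their $x$-derivatives. Put $\Omega=\operatorname{rot}u+B$. By (3.6) and Faraday's equation, the quantities
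$$\partial_t\rho+\tfrac1\epsilon\operatorname{div}u,\qquad\partial_tu+\tfrac1\epsilon(\nabla p-E),\qquad\partial_ts,\qquad\partial_t\Omega$$
are bounded in $L^1_{\rm loc}$. Thus $s$ and $\Omega$ converge strongly in $L^2_{\rm loc}$.

Since $\rho=\frac35p-\frac25s$ and $\theta=\frac25(p+s)$, the two expressions equal
$$\big[u\operatorname{div}u+\rho(\nabla p-E)\big]+\tfrac25s\nabla p-u\wedge\Omega+\nabla\big(\tfrac12|u|^2-\tfrac3{10}p^2\big)$$
and
$$\big[p\operatorname{div}u+u\cdot(\nabla p-E)\big]+\operatorname{div}(su).$$
Up to $o(1)$, the brackets equal $-\epsilon\partial_t(\rho u)$ and $-\epsilon\partial_t(\frac3{10}p^2+\frac12|u|^2)$. They tend to $0$, which by (5.1) is also their value at the limit. Apart from the gradient, each remaining product has a strongly convergent factor. $\square$

The products are bounded in $L^\infty_tL^1_{\rm loc}$, so this convergence also holds against test functions which do not vanish at $t=0$.

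### 5.3. Evolution equations and initial data

Let $\varphi$ be a solenoidal test field. Testing Faraday's equation against $\operatorname{rot}(-\Delta)^{-1}\varphi$ shows that $\frac1\epsilon E_\epsilon$ acts on $\varphi$ as $-\partial_tA_\epsilon$, where $A_\epsilon=\operatorname{rot}(-\Delta)^{-1}B_\epsilon$. We can now pass to the limit in the weak form of (3.6). By (5.1) and Proposition 5.1,
$$\begin{gathered}\partial_t(u+A)+\operatorname{div}(u\otimes u)-\mu_0\Delta u+\nabla\mathsf p=\rho E+u\wedge B,\\ \partial_ts+\tfrac52\operatorname{div}(u\theta)-\tfrac52\kappa_0\Delta\theta=u\cdot E.\end{gathered}$$
Since $E=\nabla p$, we have $\Delta p=\rho$, as well as $\rho E=\rho\nabla\theta+\frac12\nabla\rho^2$ and $\frac52\operatorname{div}(u\theta)-u\cdot E=u\cdot\nabla s$. This is (1.4).

The weak formulation also shows that $s\in C([0,\infty);\text{w-}L^2)$ and $\Omega=\operatorname{rot}u+B\in C([0,\infty);\text{w-}H^{-1})$. Their initial values are $\frac32\theta_0-\rho_0$ and $\operatorname{rot}u_0+B_0$. The constraints give
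$$\rho=\frac{2\Delta}{3-5\Delta}s,\qquad\theta=\frac{2(1-\Delta)}{3-5\Delta}s,\qquad B=\frac1{1-\Delta}\Omega,\qquad u=\frac{\operatorname{rot}}{1-\Delta}\Omega.$$
These formulas yield the weak continuity of $(\rho,u,\theta,B)$ and the data (1.5). **Theorem 1 is proved.** $\blacksquare$

## 6. Higher order and nonlinear constraint equations for two species

We now prove the first two parts of Theorem 2.

### 6.1. Transposition of the estimates

Define $q^\pm_\epsilon$ as before, and let
$$q_\epsilon^{\pm\mp}=\tfrac{2\delta}{\epsilon^2}\Big(\sqrt{G^{\pm\prime}G_*^{\mp\prime}}-\sqrt{G^\pm G_*^\mp}\Big),\qquad\mathbf q=(q^+,q^-,q^{+-},q^{-+}),$$
$$q^0=\tfrac12(q^++q^-),\qquad q^1=\tfrac12(q^{+-}-q^{-+}).$$
The entropy inequality controls $\frac14\int_0^t\|\mathbf q_\epsilon\|^2$. With $a=\|\hat g^+\|_v+\|\hat g^-\|_v$ and $d=\|\mathbf q_\epsilon\|_v$, Section 2 applies to each species.

In (3.1), the force is replaced by $\pm\delta(\epsilon E_\epsilon+v\wedge B_\epsilon)$ and the right-hand side by
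$$\pm\delta E_\epsilon\cdot v\,\gamma^\pm G^\pm+S^\pm+\delta S^{\pm\mp}+N^\pm,$$
where
$$S^{\pm\mp}=\gamma^\pm\sqrt{G^\pm}\,\mathcal I\big(q_\epsilon^{\pm\mp}\sqrt{G_*^\mp}\big),\qquad N^\pm=\tfrac{\epsilon^2}4\gamma^\pm\mathcal I\big((q_\epsilon^\pm)^2+(q_\epsilon^{\pm\mp})^2\big).$$
Lemma 3.1 and Proposition 3.2 hold with the same proofs, and the first formula of (3.3) holds for $S^{\pm\mp}$ too. For polynomial $\varphi$ we thus have
$$\begin{aligned}\epsilon\partial_t\langle\varphi\tilde g^\pm\rangle+\operatorname{div}\langle v\varphi\tilde g^\pm\rangle={}&\pm\delta\Big(E_\epsilon\cdot\langle v\varphi\rangle+\langle\tilde g^\pm(\epsilon E_\epsilon+v\wedge B_\epsilon)\cdot\nabla_v\varphi\rangle+O\big(|E_\epsilon|\sqrt{c_L}/L\big)\Big)\\ &+\langle\varphi(S^\pm+\delta S^{\pm\mp}+N^\pm)\rangle.\end{aligned}\tag{6.1}$$

Two further points need to be checked.

- Estimate (3.4) holds for $\delta(S^{+-}+S^{-+})$, with $N=N^++N^-$. Indeed, exchange the two particles in the second term, and let $\Sigma$ be the set where $|g^+|,|g^-_*|,|g^{+\prime}|,|g_*^{-\prime}|\le L$. On $\Sigma$, the integrand is a multiple of $(\varphi+\varphi_*)(G^{+\prime}G_*^{-\prime}-G^+G_*^-)$, whose integral vanishes. The complement is estimated as before.
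- Corollary 4.2 holds at the level $L=\ell/\delta$, for fixed $\ell\ge1$, because the force terms are of order $\delta=\ell/L$ in $L^1$. Proposition 4.3 is no longer available.

For $L=1/\epsilon$, we have $|g_\epsilon-\tilde g|\le\epsilon^{-1}G\mathbf 1_{G>2}$. Hence (2.2), (2.7) and (2.8) give, for each species,
$$\big\langle(1+|v|^2)\big(\tfrac1\epsilon|g_\epsilon-\tilde g|+|\hat g^2-k^2|\big)\big\rangle\le C\big(c+\langle\check g^2\mathbf 1_{G>2}\rangle\big).\tag{6.2}$$
In particular, $(1+|v|)\hat g^\pm$ is bounded in $L^2_{\rm loc}(dtdx;L^2(Mdv))$.

### 6.2. The electric current

Put $y=\hat g^+-\hat g^-$ and $\hat n=\langle y\rangle$. Since $b\equiv1$, the gain terms in $\mathcal Iq^1_\epsilon$ cancel under $\nu\mapsto-\nu$. What remains is
$$\tfrac\delta\epsilon(y-\hat n)=-\sigma\mathcal Iq^1_\epsilon+\tfrac\delta2(\hat n\hat g^--\hat\rho^-y).\tag{6.3}$$
Thus $\|y-\hat n\|_v=o(1)$, and the limits $g^\pm$ differ only by their densities. With $Y=y(\hat g^++\hat g^-)$, we also get
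$$h_\epsilon=-\sigma\mathcal Iq^1_\epsilon+\tfrac\delta2(\hat n\hat g^--\hat\rho^-y)+\tfrac\delta4(Y-\langle Y\rangle).\tag{6.4}$$
By (6.2), $j_\epsilon$ is bounded in $L^1_{\rm loc}$. If $\delta_0=0$, the quadratic terms tend to $0$ in $L^1_{\rm loc}(dtdx;L^1((1+|v|^2)Mdv))$. Then $j_\epsilon$ and $w_\epsilon$ converge weakly in $L^1_{\rm loc}$.

Suppose now that $\delta=1$. At the level $L=\ell$, estimate (2.6) gives
$$n_\epsilon=\langle\tilde g^+-\tilde g^-\rangle+O(a^2/\ell)+o(1).$$
By (4.1), $n_\epsilon^\eta$ approximates $n_\epsilon$ in $L^1_{\rm loc}$, uniformly as $\epsilon\to0$. Since $\partial_tn_\epsilon=-\operatorname{div}j_\epsilon$, the family $n_\epsilon^\eta$ is bounded in $W^{1,1}_{\rm loc}$. So $n_\epsilon\to n$ strongly in $L^1_{\rm loc}$, and $\|y-n\|_v\to0$ almost everywhere.

Set $r_\epsilon=(1+\|y-n\|_v)^{-1}$. By dominated convergence, $r_\epsilon y\to n$ in $L^2_{\rm loc}(dtdx;L^2(Mdv))$. After multiplication by $r_\epsilon$, each quadratic term of (6.4) is therefore a product of a strongly and a weakly convergent factor.

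This proves part 1 of the theorem. In both regimes the limit is
$$h=-\sigma\mathcal Iq^1+\delta_0\,n\big(u\cdot v+\theta\tfrac{|v|^2-3}2\big).\tag{6.5}$$

For $\delta=1$ we also have
$$q_\epsilon^++q_\epsilon^--q_\epsilon^{+-}-q_\epsilon^{-+}=\tfrac12(y'y'_*-yy_*).$$
The norm $\|\cdot\|_v$ of this function is bounded in $L^2_{t,x}$. It is also $O(a\|y-\hat n\|_v)$, which tends to $0$ locally in measure. Hence
$$\tfrac12(q^{+-}+q^{-+})=q^0\qquad\text{if }\delta_0=1.\tag{6.6}$$

### 6.3. Incompressibility and Ohm's law

Take $L=\ell/\delta$ in (6.1). The moments of $\tilde g^\pm$ are bounded in $L^2_tH^{1/7}_{\rm loc}$, locally in $t>0$. By Faraday's equation, $B_\epsilon\to B$ strongly in $L^2_tH^{-1/7}_{\rm loc}$, locally in time. So the magnetic term passes to the limit.

By (2.6), the weak limit of $\tilde g^\pm$ tends weakly in $L^2_{\rm loc}$ to $g^\pm$ as $\ell\to\infty$. The errors in (3.3) are of order $\ell^{-1/2}$ in $L^1_{\rm loc}$. Letting $\epsilon\to0$ and then $\ell\to\infty$, we obtain
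$$v\cdot\nabla_xg^\pm\mp\delta_0(E+u\wedge B)\cdot v=\mathcal I(q^\pm+\delta_0q^{\pm\mp}).\tag{6.7}$$

Take the half-sum of these equations, use (6.6), and argue as in Section 5.1. This gives $\operatorname{div}u=0$ and $\nabla p=0$, hence $\rho+\theta=0$. It also gives
$$\langle\!\langle\tilde\phi q^0\rangle\!\rangle=\mu(\nabla u+\nabla u^{\mathsf T}),\qquad\langle\!\langle\tilde\psi q^0\rangle\!\rangle=\tfrac52\kappa\nabla\theta.\tag{6.8}$$

Next, $\langle\!\langle q^1\rangle\!\rangle=0$ by antisymmetry. We claim that
$$\langle\!\langle vq^1\rangle\!\rangle=-X+\nabla\bar{\mathsf p},\qquad\langle\!\langle|v|^2q^1\rangle\!\rangle=0.\tag{6.9}$$
If $\delta_0=1$, this is the half-difference of (6.7) tested against $v$ and $|v|^2$, and $\bar{\mathsf p}=0$.

If $\delta_0=0$, the same test gives $\nabla n=0$, so $n=0$, and we must go one order further. Divide (6.1) by $\delta$, with $L=\ell/\delta$ and $\varphi=v$ or $\frac{|v|^2-5}2$. The terms behave as follows.

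- The time derivative vanishes in the limit, as does $\frac1\delta\langle|\varphi|N^\pm\rangle$.
- By (3.5), the flux is $O\big(\frac\epsilon\delta(a^2+d)+c_L/\ell\big)$, up to a gradient when $\varphi=v$.
- By (3.4), $\frac1\delta\langle\varphi S^\pm\rangle=O(d\sqrt{c_L}/\ell)+o(1)$.
- By (3.3), $\langle\varphi S^{\pm\mp}\rangle\rightharpoonup\langle\!\langle\varphi q^{\pm\mp}\rangle\!\rangle$.

The magnetic term converges as above. Letting $\epsilon\to0$ and then $\ell\to\infty$ in the half-difference proves (6.9).

Together, (6.5) and (6.9) give $J=\sigma(X-\nabla\bar{\mathsf p})$ and $w=n\theta$. Faraday's equation and Gauss' laws are linear and pass to the limit. So does Ampère's equation when $\delta_0=0$, and it then gives $\operatorname{div}j=0$. Part 2 is proved.

### 6.4. The dissipation

By (6.5), $\langle\!\langle(v-v')q^1\rangle\!\rangle=-2J/\sigma$. For a unit vector $e$, one computes $\langle\!\langle(e\cdot(v-v'))^2\rangle\!\rangle=4\pi=2/\sigma$. Hence $\frac12\|q^1\|_v^2\ge|J|^2/\sigma$. Using (6.6), and (5.2) for $(1+\delta_0)q^0$, we conclude that
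$$\tfrac14\|\mathbf q\|^2\ge\tfrac{1+\delta_0}2\|q^0\|^2+\tfrac12\|q^1\|^2\ge\mathcal D.\tag{6.10}$$

## 7. The relative energy method: end of the proof of Theorem 2

We pass to the limit first, and modulate the energy afterwards at the macroscopic level. Throughout, $L=1/\epsilon$.

### 7.1. The limiting equations with defects

Put $z^2=\sum_\pm\|\check g^\pm-g^\pm\|_v^2$. Let $\mathfrak e_1$ and $\mathfrak e_2$ be the weak-$*$ limits in $L^\infty(dt)$ of
$$\tfrac12\int(z^2+\operatorname{Tr}\mathfrak m_\epsilon)\qquad\text{and}\qquad\tfrac12\int(|Z_\epsilon-Z|^2+\operatorname{Tr}\mathfrak a_\epsilon).$$
Let $\mathfrak d(t)$ be the pointwise limit of the monotone functions $\frac14\int_0^t\|\mathbf q_\epsilon-\mathbf q\|^2$. Expanding the squares in the entropy inequality and using (6.10), we get, for a.e. $t$,
$$\mathcal E(t)+\mathfrak e_1(t)+\mathfrak e_2(t)+\int_0^t\mathcal D+\mathfrak d(t)\le\mathcal E(0).\tag{7.1}$$

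Let $\mathfrak a\ge0$ be the limit of $(Z_\epsilon-Z)^{\otimes2}+\mathfrak a_\epsilon$. Then $\frac12\int\operatorname{Tr}\mathfrak a\le\mathfrak e_2$. Decomposing $\mathfrak a$ into rank-one matrices shows that $|\mathcal V\mathfrak a|\le\frac12\operatorname{Tr}\mathfrak a$.

**Proposition 7.1.** *There are measures $R_u,R_\theta,R_j,R_0$ such that, with the given initial data,*
$$\partial_t\big(2u+\mathcal V(Z\otimes Z+\mathfrak a)\big)+\operatorname{div}\big(2u\otimes u-\mathcal T(Z\otimes Z+\mathfrak a)+R_u\big)-2\mu\Delta u+\nabla\mathsf p=0,\tag{7.2}$$
$$\tfrac52\big(\partial_t\theta+\operatorname{div}(u\theta)-\kappa\Delta\theta\big)=\operatorname{div}R_\theta+R_0,\qquad\partial_tE-\operatorname{rot}B=-\mathfrak j,\quad\mathfrak j=j+R_j.\tag{7.3}$$
*The total variations of $R_u(t),R_\theta(t),R_j(t)$ are at most $C\mathfrak e_1(t)$, and $R_j=0$ if $\delta_0=0$. The measure $R_0$ charges no time slice, and for a.e. $t$,*
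$$2\Big|\int_0^t\!\!\int\bar\theta\,dR_0\Big|\le\mathfrak d(t)+C\int_0^t\Big(\|\bar\theta\|_\infty^2\mathfrak e_1+\delta_0\|\bar\theta\|_\infty(\mathfrak e_1+\mathfrak e_2)\Big).\tag{7.4}$$

*Proof.* For each species, $\hat g-g=\alpha(G)(\check g-g)+(\alpha(G)-1)g$. The bounded functions $\alpha(G)-1$, $\mathbf 1_{G>2}$ and $\min(1,\epsilon a)$ tend to $0$ locally in measure. Dominated convergence and Lemma 2.1 therefore give
$$\|\hat g-g\|_v^2+\|\tilde g-g\|_v^2+c+\langle\check g^2\mathbf 1_{G>2}\rangle\le Cz^2+o(1).\tag{7.5}$$
Consequently, a product of two moments of $\hat g^\pm$ equals the product of their limits, plus $O(z^2)$, plus a weakly vanishing term.

Insert this, with (3.5), (6.2) and (6.8), into (1.8). This yields (7.2), where $R_u$ includes the limit of $\mathfrak m_\epsilon$. The same argument applied to (6.4) gives $j_\epsilon\rightharpoonup j+R_j$ as measures.

For the temperature, average (6.1) over the species with $\varphi=\frac{|v|^2-5}2$, and divide by $\epsilon$. The flux is treated by (3.5), (6.8) and (7.5). By (3.4) and its mixed version, the right-hand side is
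$$\tfrac\delta2(\tilde u^+-\tilde u^-)\cdot E_\epsilon+O\big((d+\delta|E_\epsilon|)\sqrt c\big)+o(1).$$
Now $\tilde u^+-\tilde u^-$ and $\sqrt c$ tend to $0$ weakly in $L^2_{\rm loc}$. For $\sqrt c$, this holds because it is bounded in that space and tends to $0$ locally in measure. By (7.5), the right-hand side is therefore
$$O\big(z\|\mathbf q_\epsilon-\mathbf q\|_v+\delta z|E_\epsilon-E|\big)$$
plus a weakly vanishing term. Let $R_0$ be its limit. Young's inequality gives (7.4). The Cauchy–Schwarz inequality shows that the mass of $R_0$ over a time interval $I$ is at most $C(|I|^{1/2}+|I|)$. $\square$

Equations (7.3), with Faraday's and Gauss' laws, give the weak continuity of $\theta,n,E,B$. The energy inequality follows from (7.1).

### 7.2. The stability inequality

The identities below are integrated over $[0,t]$, for a.e. $t$, with no defect at time $0$. They are legitimate because each differentiated quantity is linear in the unknowns of (7.2)–(7.3) and of Faraday's equation, with smooth coefficients.

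**Temperature.** Testing (7.3) against $\bar\theta$ gives
$$\tfrac52\tfrac d{dt}\big(\|\vartheta\|^2-\|\theta\|^2\big)+5\kappa\big(\|\nabla\vartheta\|^2-\|\nabla\theta\|^2\big)=\int\tfrac52\mathbf A_2\vartheta+(2R_\theta-5\vartheta\mathsf u)\cdot\nabla\bar\theta-2R_0\bar\theta.\tag{7.6}$$

**Momentum.** The matrix $\mathcal Y=Z\otimes Z-\mathsf z\otimes\mathsf z$ is affine in $Z$. By Maxwell's equations, modulo a gradient,
$$\partial_t\mathcal V\mathcal Y-\operatorname{div}\mathcal T\mathcal Y=-\big(n\bar E+\bar n\mathsf e+\mathfrak j\wedge\bar B+(\bar j+\mathbf A_4)\wedge\mathsf b+\mathsf e\wedge\mathbf A_5\big).$$
Subtract this from (7.2) and test against $\bar u$. With $\mathcal Z=\mathsf z\otimes\mathsf z+\mathfrak a$, we obtain
$$\begin{aligned}\tfrac d{dt}\Big(\|\mathsf u\|^2-\|u\|^2&-\int\bar u\cdot\mathcal V\mathcal Z\Big)+2\mu\big(\|\nabla\mathsf u\|^2-\|\nabla u\|^2\big)\\ ={}&\int\mathbf A_1\cdot\mathsf u+\mathbf A_4\cdot(\bar u\wedge\mathsf b)+\mathbf A_5\cdot(\mathsf e\wedge\bar u)-W_1\\ &-\int(2\mathsf u\otimes\mathsf u-\mathcal T\mathcal Z+R_u):\nabla\bar u+\mathcal V\mathcal Z\cdot\partial_t\bar u,\end{aligned}\tag{7.7}$$
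where $W_1=(\bar n\bar E+\bar j\wedge\bar B)\cdot\mathsf u+(n\bar E+\bar n\mathsf e+\mathfrak j\wedge\bar B+\bar j\wedge\mathsf b)\cdot\bar u$.

**Field and charge.** Maxwell's equations and $\partial_tn+\operatorname{div}\mathfrak j=0$ give
$$\tfrac d{dt}\Big(\tfrac12\|\mathsf z\|^2-\tfrac12\|Z\|^2+\tfrac14\|\mathsf n\|^2-\tfrac14\|n\|^2\Big)=\int\mathbf A_4\cdot(\mathsf e-\tfrac12\nabla\mathsf n)+\mathbf A_5\cdot\mathsf b+W_2,\tag{7.8}$$
where $W_2=\bar j\cdot(\mathsf e-\frac12\nabla\mathsf n)+\mathfrak j\cdot(\bar E-\frac12\nabla\bar n)$.

**Ohm's law.** Collecting terms,
$$W_2-W_1=\mathfrak j\cdot\bar X+\bar j\cdot(X-\bar X-\mathsf u\wedge\mathsf b)-\bar n\bar E\cdot\mathsf u-(n\bar E+\bar n\mathsf e)\cdot\bar u.$$
Substitute $\mathfrak j=J+nu+R_j$ and $\bar j=\bar J+\bar n\bar u$. The result is
$$(J-\bar J)\cdot\bar X+\bar J\cdot X-\bar J\cdot(\mathsf u\wedge\mathsf b)+(\mathsf n\mathsf u+R_j)\cdot\bar X-\tfrac12\big(n\bar u\cdot\nabla\bar n+\bar n\bar u\cdot\nabla\mathsf n+\bar n\mathsf u\cdot\nabla\bar n\big).$$
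The last group integrates to zero, because $\bar u$ and $\mathsf u$ are solenoidal. Ohm's law gives $\int\bar J\cdot X=\frac1\sigma\int\bar J\cdot J$, since $\bar J$ is solenoidal when $\delta_0=0$. Using $\bar X=\mathbf A_3+\bar J/\sigma$, we find
$$\int W_2-W_1=\tfrac1\sigma\big(\|J\|^2-\|J-\bar J\|^2\big)+\int\mathbf A_3\cdot(J-\bar J)-\bar J\cdot(\mathsf u\wedge\mathsf b)+(\mathsf n\mathsf u+R_j)\cdot\bar X.\tag{7.9}$$

**Conclusion.** Set $\mathcal F=\mathcal E_{\rm mod}+\mathfrak e_1+\mathfrak e_2-\int\bar u\cdot\mathcal V\mathfrak a$. Then $\mathcal F\ge\mathcal E_{\rm mod}$, and
$$\mathcal F\ge\tfrac14\|\mathsf n\|^2+\|\mathsf u\|^2+\tfrac52\|\vartheta\|^2+\mathfrak e_1+(1-\|\bar u\|_\infty)\big(\tfrac12\|\mathsf z\|^2+\mathfrak e_2\big).$$
Add (7.1), (7.6), (7.7) and (7.8), and use (7.9). The terms containing an acceleration sum to $\mathcal A$. By (7.4), the contribution of $R_0$ is at most $\mathfrak d(t)$ plus terms controlled by $\lambda\mathcal F$. Each other term on the right is quadratic in the differences or linear in a defect, and is controlled by $\lambda\mathcal F$. Here we use that $\mathsf n=R_j=0$ when $\delta_0=0$. Therefore
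$$\mathcal F(t)\le\mathcal E_{\rm mod}(0)+\int_0^t\big(\lambda\mathcal F+\mathcal A-\mathcal D_{\rm mod}\big).$$
The right-hand side $\mathcal G(t)$ satisfies $\mathcal G'\le\lambda\mathcal G+\mathcal A-\mathcal D_{\rm mod}$. Grönwall's lemma gives (1.9), and Theorem 2 is proved. $\blacksquare$

## Bibliography

[1] D. Arsénio, L. Saint-Raymond, *From the Vlasov–Maxwell–Boltzmann system to incompressible viscous electro-magneto-hydrodynamics*, arXiv:1604.01547; Vol. 1, EMS Monographs in Mathematics, 2019. Numbering refers to the arXiv version.

[2] D. Arsénio, L. Saint-Raymond, Compactness in kinetic transport equations and hypoellipticity, *J. Funct. Anal.* 261 (2011).

[3] D. Arsénio, N. Lerner, An energy method for averaging lemmas, arXiv:2006.16058.

[4] C. Bardos, F. Golse, C. D. Levermore, Fluid dynamic limits of kinetic equations II, *Comm. Pure Appl. Math.* 46 (1993).

[5] Y. Brenier, C. De Lellis, L. Székelyhidi, Weak-strong uniqueness for measure-valued solutions, *Comm. Math. Phys.* 305 (2011).

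[6] R. J. DiPerna, P.-L. Lions, Global weak solutions of Vlasov–Maxwell systems, *Comm. Pure Appl. Math.* 42 (1989).

[7] F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, *J. Funct. Anal.* 76 (1988).

[8] F. Golse, L. Saint-Raymond, The Navier–Stokes limit of the Boltzmann equation for bounded collision kernels, *Invent. Math.* 155 (2004).

[9] F. Golse, L. Saint-Raymond, The incompressible Navier–Stokes limit of the Boltzmann equation for hard cutoff potentials, *J. Math. Pures Appl.* 91 (2009).

[10] P.-E. Jabin, H.-Y. Lin, E. Tadmor, Commutator method for averaging lemmas, *Anal. PDE* 15 (2022).

[11] N. Jiang, Y.-L. Luo, From Vlasov–Maxwell–Boltzmann system to two-fluid incompressible Navier–Stokes–Fourier–Maxwell system with Ohm's law: convergence for classical solutions, arXiv:1905.04739.

[12] C. D. Levermore, N. Masmoudi, From the Boltzmann equation to an incompressible Navier–Stokes–Fourier system, *Arch. Ration. Mech. Anal.* 196 (2010).

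[13] P.-L. Lions, N. Masmoudi, From the Boltzmann equations to the equations of incompressible fluid mechanics I, II, *Arch. Ration. Mech. Anal.* 158 (2001).

[14] S. Liu, Y. Xu, F. Zhou, Global dynamics and the diffusive limit of the one-species non-cutoff Vlasov–Maxwell–Boltzmann system, arXiv:2611.19239.

[15] E. Wiedemann, Weak-strong uniqueness in fluid dynamics, arXiv:1705.04220.
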